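# A SHORT PROOF OF MAKARENKOV'S THEOREM ON THE POINCARÉ INDEX AND PERIODIC SOLUTIONS

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Main result
3. Degenerate resonances without a limiting phase
4. Comparison with the earlier proof
5. Conclusion

References

## 1. Introduction

Let $f:\mathbb R^2\to\mathbb R^2$ be of class $C^1$, and let the generating system
$$\dot x=f(x)\tag{1.1}$$
have a nonconstant $T$-periodic solution $\widetilde x$. We write $\Gamma$ for its orbit, taken to be positively oriented, and $p$ for its least period, of which $T$ may be any multiple. A continuous function $g:\mathbb R\times\mathbb R^2\to\mathbb R^2$ of period $T$ in time defines the perturbed system
$$\dot x=f(x)+\varepsilon g(t,x).\tag{1.2}$$
Following Poincaré, one asks whether (1.2) has, for small $\varepsilon>0$, any $T$-periodic solutions near the shifts $\widetilde x^\theta(t)=\widetilde x(t+\theta)$.

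Malkin [1] and Melnikov [2] obtained such solutions from simple zeros of a bifurcation function. They need a smooth $g$, and they need the linearized system
$$\dot y=f'(\widetilde x(t))y\tag{1.3}$$
to have a solution that is not $T$-periodic. Makarenkov [3] removed both requirements. His only hypothesis on the cycle is

**(C)** some neighbourhood of $\Gamma$ contains no $T$-periodic solutions of (1.1) except the shifts of $\widetilde x$.

His criterion involves the vector
$$\Phi(\theta)=M_A(\theta)\,\dot{\widetilde x}(\theta)+M_E(\theta)\,\dot{\widetilde x}(\theta)^\perp ,\tag{1.4}$$
where $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$ and $M_A$, $M_E$ are the integrals recalled in §2. Under a nonvanishing condition on these integrals, an index of $\Phi$ different from $1$ forces a periodic solution on each side of $\Gamma$.

The proof in [3] computes the Leray–Schauder degree of an integral operator by the method of [5]. It compares the result with a degree given by the Capietto–Mawhin–Zanolin theorem [8], which rests on the Kupka–Smale theorem. Related results for limit cycles appear in [6] and [7].

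We give a proof that uses only winding numbers of plane curves. On $\Gamma$, the displacement of a solution over one period is found by variation of constants. Beside $\Gamma$, the unperturbed displacement is deformed into $f$ by letting the time shrink to zero. Only a closed orbit can obstruct this deformation. If there is one, we perform the deformation on that orbit itself, after reducing the time modulo its period.

For a path $v$ in $\mathbb R^2\setminus\{0\}$, let $w(v)$ be the increment of its argument divided by $2\pi$. For a loop $\sigma$ and a continuous field $V$ without zeros on it, put ${\rm ind}(\sigma,V)=w(V\circ\sigma)$. Cycles are always traversed once. We use two classical facts.

* The integer $w(v)$ of a closed path is invariant under homotopies of closed paths in $\mathbb R^2\setminus\{0\}$. In particular, it survives perturbations smaller than $\min|v|$.
* The velocity of a regular $C^1$ Jordan curve has $w=1$ if the curve is positively oriented, and $w=-1$ otherwise [10].

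The path $\Phi(\theta)$, $0\le\theta\le p$, need not be closed, since $M_A$ and $M_E$ need not be periodic. We therefore let ${\rm ind}(\widetilde x,\Phi)$ be the integer nearest to $w(\Phi)$; the proof of Lemma 2.2 shows that it is unique. Whenever $\Phi$ is a single-valued field on $\Gamma$, as [3] takes it to be, this is the usual Poincaré index.

## 2. Main result

Let $\widehat z$ and $\widetilde z$ solve the adjoint system $\dot z=-f'(\widetilde x(t))^*z$ with
$$\widehat z(0)=\dot{\widetilde x}(0)/|\dot{\widetilde x}(0)|^2,\qquad \widetilde z(0)=\dot{\widetilde x}(0)^\perp .$$
The integrals of [3] are
$$M_A^s(\theta)=\int_{s+\theta-T}^{s+\theta}\langle\widehat z(\tau),g(\tau-\theta,\widetilde x(\tau))\rangle\,d\tau,\qquad
M_E^s(\theta)=\int_{s+\theta-T}^{s+\theta}\langle\widetilde z(\tau),g(\tau-\theta,\widetilde x(\tau))\rangle\,d\tau,$$
and (1.4) uses $M_A=M_A^0$ and $M_E=M_E^0$.

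**Theorem 2.1** (Makarenkov [3, Theorem 2.1]). *Assume (C) and*
$$(M_A^s(\theta),M_E^s(\theta))\ne(0,0)\quad\text{for all } s,\theta\in[0,T].\tag{A}$$

*1) For all small $\varepsilon>0$, no $T$-periodic solution of (1.2) meets $\Gamma$.*

*2) Assume also that*
$${\rm ind}(\widetilde x,\Phi)\ne1.\tag{B}$$
*Then for all small $\varepsilon>0$, system (1.2) has a $T$-periodic solution $x_{\varepsilon,1}$ strictly inside $\Gamma$ and a $T$-periodic solution $x_{\varepsilon,2}$ strictly outside. For suitable phases $\theta_j(\varepsilon)\in[0,T]$,*
$$\max_t\big|x_{\varepsilon,j}(t)-\widetilde x^{\theta_j(\varepsilon)}(t)\big|\to0\quad\text{as }\varepsilon\to0,\qquad j=1,2.\tag{2.1}$$
*In particular, every sequence $\varepsilon\to0$ has a subsequence along which $x_{\varepsilon,j}\to\widetilde x^{\theta_j}$ uniformly, with constant $\theta_1,\theta_2\in[0,T]$.*

**Remark 2.1.** In [3] the convergence is written with constant phases and without mention of subsequences. The argument there places the solutions near $\Gamma$ and does not examine their phases. The version in [4, Theorem 2.5] asserts convergence to $\Gamma$, which is equivalent to (2.1). The statement has to be read in this way: Example 3.1 shows that it is false if constant phases are required for the whole family.

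We begin with a reduction. Multiply $f$ and $g$ by a smooth compactly supported function of $x$ equal to $1$ near $\Gamma$. Then $f$, $f'$ and $g$ are bounded and uniformly continuous. Let $\Omega_t$ be the flow of $f$.

Solutions of (1.2) need not be unique, so we work with all the systems
$$\dot x=f(x)+\varepsilon h(t,x),\qquad \sup|h-g|\le\varepsilon\le1,\tag{2.2}$$
where $h$ is continuous and $T$-periodic in $t$. The choice $h=g$ is allowed, and so are all sufficiently fine mollifications of $g$. By Gronwall's inequality there is a constant $K$, independent of $\varepsilon$ and $h$, such that every solution of (2.2) satisfies
$$|x(t)-\Omega_{t-s}(\xi)|\le K\big(|x(s)-\xi|+\varepsilon\big),\qquad s\le t\le s+T,\quad \xi\in\mathbb R^2.\tag{2.3}$$

Take $\xi\in\Gamma$ in (2.3). For small $\varepsilon$, a solution starting near $\Gamma$ cannot leave, within time $T$, the region where the cut-off equals $1$. The same holds for the original system, by applying (2.3) up to the first exit time. Thus the cut-off does not change the $T$-periodic solutions passing near $\Gamma$, and it suffices to prove the theorem for the truncated system.

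Let $\widehat y$ solve (1.3) with $\widehat y(0)=\dot{\widetilde x}(0)^\perp/|\dot{\widetilde x}(0)|^2$, and let $Y$ be the fundamental matrix with columns $\dot{\widetilde x}$, $\widehat y$. Since $\det Y(0)=1$, we have $\det Y>0$ everywhere. The rows of $Y^{-1}$ solve the adjoint system and equal $\widehat z(0)$, $\widetilde z(0)$ at $t=0$, so they are $\widehat z$, $\widetilde z$. Put
$$F^s(\theta)=M_A^s(\theta)\,\dot{\widetilde x}(s+\theta)+M_E^s(\theta)\,\widehat y(s+\theta).$$
Condition (A) says that this continuous function of $(s,\theta)\in[0,T]^2$ has no zeros.

**Lemma 2.1.** *If $s,\theta\in[0,T]$ and $x$ solves (2.2) with $x(s)=\widetilde x(s+\theta)$, then*
$$x(s+T)-x(s)=\varepsilon F^s(\theta)+o(\varepsilon),$$
*uniformly in $s$, $\theta$, $h$ and $x$.*

*Proof.* On the interval $[s+\theta-T,\,s+\theta]$ put $y(t)=x(t+T-\theta)-\widetilde x(t)$. This function vanishes at the left endpoint and equals $x(s+T)-x(s)$ at the right one. By (2.3), $|y|\le K\varepsilon$. The uniform continuity of $f'$ and $g$ therefore gives
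$$\dot y=f'(\widetilde x(t))y+\varepsilon g(t-\theta,\widetilde x(t))+o(\varepsilon)$$
with a uniform remainder. By variation of constants,
$$y(s+\theta)=\varepsilon\,Y(s+\theta)\int_{s+\theta-T}^{s+\theta}Y^{-1}(\tau)\,g(\tau-\theta,\widetilde x(\tau))\,d\tau+o(\varepsilon).$$
The two components of the integral are $M_A^s(\theta)$ and $M_E^s(\theta)$. ∎

For smooth $h$, system (2.2) has a continuous period map $P:x(0)\mapsto x(T)$. Its fixed points are the initial values of the $T$-periodic solutions.

**Lemma 2.2.** *Assume (A). For all small $\varepsilon>0$ and all smooth $h$ as in (2.2), the field $P-I$ has no zeros on $\Gamma$, and ${\rm ind}(\widetilde x,P-I)={\rm ind}(\widetilde x,\Phi)$.*

*Proof.* By Lemma 2.1, the closed paths $\varepsilon^{-1}(P-I)(\widetilde x(\theta))$, $0\le\theta\le p$, converge uniformly to $F^0(\theta)\neq0$. So $F^0$ is closed, and ${\rm ind}(\widetilde x,P-I)=w(F^0)$ for small $\varepsilon$.

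Since $\det Y>0$, the vectors $\widehat y(\theta)$ and $\dot{\widetilde x}(\theta)^\perp$ lie strictly on the same side of the line $\mathbb R\dot{\widetilde x}(\theta)$. Hence $F^0(\theta)$ and $\Phi(\theta)$ lie strictly on the same side of it when $M_E(\theta)\ne0$, and they coincide when $M_E(\theta)=0$. They are never opposite, so the angle $\alpha(\theta)\in(-\pi,\pi)$ from $F^0(\theta)$ to $\Phi(\theta)$ is continuous, and
$$w(\Phi)-w(F^0)=\frac{\alpha(p)-\alpha(0)}{2\pi}.$$
If $\Phi$ is closed, this difference is zero. In general, the three vectors $\Phi(0)$, $\Phi(p)$ and $F^0(0)=F^0(p)$ coincide or lie in one open half-plane bounded by $\mathbb R\dot{\widetilde x}(0)$. Thus $|\alpha(p)-\alpha(0)|<\pi$, and $w(F^0)$ is the unique integer nearest to $w(\Phi)$. ∎

We turn to the loops
$$\gamma_r(\theta)=\widetilde x(\theta)+r\,\dot{\widetilde x}(\theta)^\perp,\qquad \theta\in\mathbb R/p\mathbb Z .$$
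Since $\widetilde x$ is a regular $C^2$ Jordan curve, for small $\delta$ the pairs $(\theta,r)$ with $|r|<\delta$ are coordinates on a tubular neighbourhood of $\Gamma$. Points with $r>0$ are inside $\Gamma$, and points with $r<0$ are outside.

**Lemma 2.3.** *Assume (C). For all small $r\ne0$, the field $V=\Omega_T-I$ has no zeros on $\gamma_r$, and ${\rm ind}(\gamma_r,V)=1$.*

*Proof.* Let $R$ be either of the open annuli $\{0<r<\delta\}$ and $\{-\delta<r<0\}$. By (C) and the continuity of the flow, we can take $\delta$ so small that neither $V$ nor $f$ vanishes in $R$.

Along the loops $\gamma_r\subset R$, the field $V$ has a constant index $m$, and $f$ has index ${\rm ind}(\gamma_0,f)=1$. Every loop $\sigma$ in $R$ is homotopic in $R$ to a multiple of $\gamma_r$, so
$${\rm ind}(\sigma,V)=m\cdot{\rm ind}(\sigma,f).$$
To prove $m=1$, it is enough to find one loop in $R$ along which $V$ and $f$ have the same nonzero index. We use the fields
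$$H_t(\xi)=\int_0^1f(\Omega_{\lambda t}(\xi))\,d\lambda .$$
They are continuous in $(t,\xi)$, with $H_0=f$ and $H_t=(\Omega_t-I)/t$ for $t>0$.

*Case 1: $R$ contains no closed orbit of (1.1).* Take $\sigma=\gamma_r\subset R$ so close to $\Gamma$ that the trajectories starting on it stay in the tubular neighbourhood for $0\le t\le T$. They cannot meet the orbit $\Gamma$, so they stay in $R$. None of them closes up in this time, so $H_t\ne0$ on $\sigma$ for $0\le t\le T$. Since $V=TH_T$, we get ${\rm ind}(\sigma,V)={\rm ind}(\sigma,f)=1$.

*Case 2: $R$ contains a closed orbit $\sigma$.* Let $q$ be its least period, and write $T=kq+\tau$ with $k$ an integer and $0\le\tau<q$. Then $\tau>0$, because $V\ne0$ on $\sigma$. On $\sigma$ we have $V=\tau H_\tau$, and $H_t\neq0$ for $0\le t\le\tau$ because $\tau<q$. Hence ${\rm ind}(\sigma,V)={\rm ind}(\sigma,f)=\pm1$. ∎

*Proof of Theorem 2.1.* 1) Suppose a $T$-periodic solution $x$ of (1.2) meets $\Gamma$. Then $x(s)=\widetilde x(s+\theta)$ for some $s,\theta\in[0,T]$, and Lemma 2.1 with $h=g$ gives $0=\varepsilon F^s(\theta)+o(\varepsilon)$. This is impossible for small $\varepsilon$, since $\min|F^s(\theta)|>0$ by (A).

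2) Fix a small $r\ne0$ of either sign, and let $R_r$ be the closed annulus between $\gamma_0=\widetilde x$ and $\gamma_r$. By (2.3), $|P-\Omega_T|\le K\varepsilon$. So Lemmas 2.2 and 2.3 and condition (B) give
$${\rm ind}(\gamma_0,P-I)\ne1={\rm ind}(\gamma_r,P-I)$$
for all $\varepsilon$ below a threshold that depends on $r$ but not on the smooth function $h$. By homotopy invariance, $P-I$ vanishes somewhere in $R_r$. Thus (2.2) has a $T$-periodic solution starting in $R_r$.

Keep $\varepsilon$ fixed and let $h$ run through mollifications converging uniformly to $g$. The periodic solutions just found start in a compact set and have uniformly bounded derivatives. By the Arzelà–Ascoli theorem, a subsequence converges uniformly. Passing to the limit in the integral form of (2.2), we obtain a $T$-periodic solution $x$ of (1.2) with $x(0)\in R_r$. By part 1) it never meets $\Gamma$. It therefore lies strictly inside $\Gamma$ if $r>0$, and strictly outside if $r<0$.

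Finally, choose thresholds $\varepsilon_k\downarrow0$ that serve for $r=\pm1/k$, and use these two values of $r$ when $\varepsilon_{k+1}\le\varepsilon<\varepsilon_k$. The resulting solutions satisfy $|x_{\varepsilon,j}(0)-\widetilde x(\theta_j(\varepsilon))|\to0$ for suitable $\theta_j(\varepsilon)\in[0,T]$, and (2.3) yields (2.1). The statement about subsequences follows from the compactness of $[0,T]^2$. ∎

## 3. Degenerate resonances without a limiting phase

This section justifies Remark 2.1 and plays no part in the proof above.

**Example 3.1.** Identify $\mathbb R^2$ with $\mathbb C$. The function $a(r)=r^3e^{i/r}$, $a(0)=0$, is of class $C^1$, and $a'(0)=0$. Put $N(x)=a(|x|-1)\,x/|x|$, and consider near the unit circle the system
$$\dot x=ix-N(x)+\varepsilon e^{it}.\tag{3.1}$$
Extend $f(x)=ix-N(x)$ from a neighbourhood of the circle to a compactly supported $C^1$ field, so that its flow is complete. Take $T=2\pi$ and $\widetilde x(t)=e^{it}$.

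Both $N$ and its derivative vanish on the circle. Hence (1.3) is $\dot y=iy$, and $\widehat z=ie^{it}$, $\widetilde z=-e^{it}$. It follows that
$$M_A^s(\theta)=-2\pi\sin\theta,\qquad M_E^s(\theta)=-2\pi\cos\theta,\qquad \Phi\equiv2\pi .$$
So (A) holds, and (B) holds with ${\rm ind}(\widetilde x,\Phi)=0$.

Choose a circular annulus $W$ around the unit circle in which (3.1) applies and $\|N'\|\le1/(4\pi)$. The substitution $x=e^{it}u$ turns (3.1) into $\dot u=\varepsilon-N(u)$. If $u$ is a $2\pi$-periodic solution in $W$, then $\dot u$ has mean zero and $\ddot u=-N'(u)\dot u$. Consequently
$$\max|\dot u|\le\int_0^{2\pi}|\ddot u|\,dt\le\tfrac12\max|\dot u| .$$
So $u$ is constant and $N(u)=\varepsilon$.

For $\varepsilon=0$ this means $|u|=1$, which proves (C). For small $\varepsilon=\rho^3>0$ it shows that (3.1) has exactly two $2\pi$-periodic solutions in $W$:
$$x_{\varepsilon,1}(t)=-(1-\rho)\,e^{i(t+1/\rho)},\qquad x_{\varepsilon,2}(t)=(1+\rho)\,e^{i(t-1/\rho)} .$$
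They satisfy (2.1), but neither has a limit as $\varepsilon\to0$. By (2.3), any family of periodic solutions converging to a shift of $\widetilde x$ eventually lies in $W$. Hence no such family, defined for all small $\varepsilon$, exists on either side of the cycle.

## 4. Comparison with the earlier proof

The plan of comparing an index on the cycle with the value $1$ on either side is taken from [3] and [7]. The difference lies in how the two indices are found.

*On the cycle.* In [3, Theorem 2.2] the problem is transformed along the flow and written as an equation in $C([0,T],\mathbb R^2)$. The operator is deformed to one with values in the constant functions, a compactness argument justifies the deformation, and reduction theorems bring the degree down to the plane. Separate lemmas then express the resulting field through $M_A^s$ and $M_E^s$. The index of the period map is deduced afterwards, in [3, Theorem 6.1], by a relatedness principle.

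Here Lemma 2.1 gives both that index and the absence of periodic solutions meeting $\Gamma$. The lemma is the classical first-order expansion; a similar calculation is applied in [11] to periodic solutions whose existence is assumed. The field $F^0$, and the observation that $\widehat y$ and $\dot{\widetilde x}^\perp$ point to the same side of the cycle, come from [3, Lemmas 2.1 and 2.3]. Mollification is the standard remedy for nonuniqueness.

*Beside the cycle.* Lemma 2.3 is a special case of the Capietto–Mawhin–Zanolin theorem [8], which [3] and [7] quote without proof. The homotopy $H_t$ belongs to Krasnosel'skii [9], who used it when no trajectory from the boundary returns to its starting point within time $T$. That is Case 1. Condition (C), however, allows closed orbits of shorter period to accumulate on $\Gamma$. Case 2 handles them by using such an orbit as the contour, so no generic approximation of $f$ is needed. I have not found this two-case argument, or Example 3.1, in the literature.

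## 5. Conclusion

Makarenkov's theorem follows from one variation-of-constants formula and one homotopy in time, without the Leray–Schauder degree or the theorems of Capietto–Mawhin–Zanolin and Kupka–Smale. The proof retains a $C^1$ generating field, a merely continuous perturbation and an arbitrarily degenerate cycle. The two periodic solutions approach the family of shifts of $\widetilde x$, and in general their phases converge only along subsequences.

## References

[1] I. G. Malkin, On Poincaré's theory of periodic solutions, *Prikl. Mat. Mekh.* 13 (1949), 633–646.

[2] V. K. Melnikov, On the stability of a center for time-periodic perturbations, *Trudy Moskov. Mat. Obshch.* 12 (1963), 3–52.

[3] O. Yu. Makarenkov, Poincaré index and periodic solutions of perturbed autonomous systems, arXiv:0710.0006; *Trans. Moscow Math. Soc.* 2009, 1–30. Statements and numbering are cited from the arXiv version.

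[4] O. Makarenkov, Methods of topological degree theory in Malkin I. G. – Melnikov V. K.'s problems for periodically perturbed systems, arXiv:0710.0060.

[5] M. Kamenskii, O. Makarenkov, P. Nistri, Small parameter perturbations of nonlinear periodic systems, *Nonlinearity* 17 (2004), 193–205; arXiv:0710.0056.

[6] M. Kamenskii, O. Makarenkov, P. Nistri, Periodic solutions of periodically perturbed planar autonomous systems: a topological approach, *Adv. Differential Equations* 11 (2006), 399–418.

[7] O. Makarenkov, P. Nistri, Periodic solutions for planar autonomous systems with nonsmooth periodic perturbations, *J. Math. Anal. Appl.* 338 (2008), 1401–1417; arXiv:0709.4418.

[8] A. Capietto, J. Mawhin, F. Zanolin, Continuation theorems for periodic perturbations of autonomous systems, *Trans. Amer. Math. Soc.* 329 (1992), 41–72.

[9] M. A. Krasnosel'skii, *The Operator of Translation along the Trajectories of Differential Equations*, Amer. Math. Soc., Providence, 1968.

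[10] H. Hopf, Über die Drehung der Tangenten und Sehnen ebener Kurven, *Compositio Math.* 2 (1935), 50–62.

[11] O. Makarenkov, L. Malaguti, P. Nistri, On the behavior of periodic solutions of planar autonomous Hamiltonian systems with multivalued periodic perturbations, arXiv:1001.1568.
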